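# Coherent charge order of trapped trions on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** At strong coupling, trions in an optical lattice form a lattice gas with nearest-neighbor repulsion. We determine the charge order of this gas in a wide smooth trap, rigorously and at every positive temperature. Each connected region that is ordered according to the local density approximation (LDA) carries a single checkerboard, with no domain walls in its interior. Correlations there equal their LDA values up to one common random sign, with error $O(R^{-1}\log^3R)$ for a trap of radius $R$. Outside these regions the density modulation vanishes uniformly, so the proximity effect seen in simulations disappears for large clouds. For harmonic confinement above an explicit strength, global order sets in exactly at the Onsager temperature.

## I. INTRODUCTION

Atoms in an optical lattice are usually held in a trap, and one cloud can therefore contain several phases. An example is a three-component Fermi gas with strong attraction, whose atoms bind into trions [1,2]. To leading order the trions are immobile and repel their nearest neighbors, which favors a checkerboard, or charge density wave (CDW).

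Backes, Titvinidze, Privitera and Hofstetter [3] simulated 2500 such trions on a square lattice with harmonic confinement. They found a CDW disc that becomes a ring as the confinement grows. They also found modulations where the LDA predicts none, and attributed them to a proximity effect like that of trapped antiferromagnets [4]. A simulation at one size leaves open which of these features survive in a large cloud.

The available rigorous results do not settle this. The LDA is known to give the thermodynamics in a slowly varying field [5]. That statement concerns free energies of order $R^2$ and cannot detect a domain wall, which costs only order $R$. Finer results exist for the ferromagnet [6], where the field distinguishes the two phases. For the homogeneous repulsive gas, Dobrushin [7] proved order at low temperature. Jiang and Lang [8] recently proved order near half filling at every temperature below the Onsager temperature $T_{\rm O}$, and an inequality of Ding, Song and Sun [9] excludes order for $T\ge T_{\rm O}$. The homogeneous Gibbs states are also classified [10]. In a trap, these results describe bounded windows. They do not say whether opposite sides of a ring choose the same checkerboard.

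There are two obstacles. The trap breaks the translation symmetry that exchanges the checkerboards, and the ring borders on critical regions where no convergent expansion is available.

We show here that the ring is nevertheless coherent, with no assumption on the temperature or on the shape of the homogeneous phase diagram. The reason is that translating the whole cloud by one site changes probabilities by a controlled amount, uniformly in $R$, while exchanging the checkerboards. If a wall were likely, a nearby wall of opposite orientation would be likely too. A correlation inequality combines the two into a row of minority droplets, and such a row is too rare. To our knowledge this coherence theorem is new.

Section II defines the model and Sec. III introduces the tools. Section IV A proves an estimate for the homogeneous gas by adapting the crossing methods of Refs. [11–13]. Section IV B contains the main results, Theorems 1–3. Section V discusses their scope.

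## II. MODEL

We set $k_B$ and the lattice spacing to one, fix $0<T=1/\beta<\infty$, and write $V>0$ for the trion repulsion $V_{\rm eff}$. The Hamiltonian is

$$
\mathcal H=V\sum_{\langle x,y\rangle}n_xn_y-\sum_x\mu_xn_x,\qquad \mu_x=u\Big(\frac{x-o}{R}\Big),\tag{1}
$$

with $x\in\mathbb Z^2$, $n_x\in\{0,1\}$ and $o=(\frac12,\frac12)$. We assume that $u\in C^2(\mathbb R^2)$ has bounded second derivatives and that $u(z)\le C-c|z|$. The model of Ref. [3] is

$$
u(z)=\mu_0-V_0(z_1^2+z_2^2),\tag{2}
$$

with $R$ equal to the packing radius $r_p=\sqrt{N/\pi}$. Since $\sum_xe^{\beta\mu_x}\le CR^2$, the grand canonical measure $\mathbf P$ on finite sets of occupied sites is well defined. Its expectation is $\mathbf E$.

Put $\epsilon_x=(-1)^{x_1+x_2}$ and $s_x=\epsilon_x(2n_x-1)$. Up to a constant,

$$
\mathcal H=-\frac V4\sum_{\langle x,y\rangle}s_xs_y-\sum_x\epsilon_x\Big(\frac{\mu_x}2-V\Big)s_x .\tag{3}
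$$

This is a ferromagnet in an alternating field, and the two checkerboards are $s\equiv+$ and $s\equiv-$. The FKG inequality and monotonicity in the boundary condition hold for arbitrary fields [15]. They therefore hold for $\mathbf P$, also after conditioning on the values of some spins.

For constant $\mu$, let $P^\pm_\mu$ be the maximal and minimal Gibbs states. Define the density $\rho$ and the CDW amplitude $m\ge0$ by

$$
P_\mu^\pm(n_x)=\rho(\mu)\pm\epsilon_x\,m(\mu).\tag{4}
$$

The two states coincide exactly when $m(\mu)=0$. The ordered chemical potentials and the region ordered according to the LDA are

$$
\mathcal O=\{\mu:m(\mu)>0\},\qquad \Omega=u^{-1}(\mathcal O).
$$

At $\mu=2V$ the field in (3) vanishes. Hence $2V\in\mathcal O$ for

$$
T<T_{\rm O}=\frac{V}{2\ln(1+\sqrt2)}\approx0.5673\,V,
$$

with $2m(2V)=[1-\sinh^{-4}(V/2T)]^{1/8}$ [16]. By Ref. [9], the difference between the magnetizations under $+$ and $-$ boundary conditions, in any field, is at most its zero-field value. Hence $\mathcal O=\emptyset$ for $T\ge T_{\rm O}$.

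## III. METHOD

We describe order through paths of equal spins. Add a vertex at the center of every plaquette, join it to the four corners, and give it an independent fair sign. "Site" will mean a point of $\mathbb Z^2$, and "vertex" a point of either kind. The resulting graph is a triangulation. Thus a quadrilateral has a $+$ path between two opposite sides if and only if it has no $-$ path between the other two. Likewise, every finite cluster is surrounded by a circuit of the opposite sign.

Distances use the maximum norm. We write $\Lambda_n(x)$ for the vertices in $x+[-n,n]^2$ and $\partial\Lambda_n(x)$ for its boundary circuit, rounding radii down. We often condition on an outermost circuit or an extremal crossing, which reveals no spin on its inner side. Inside a $+$ circuit the homogeneous measure dominates $P^+_\mu$. The constants $c,C>0$ may change from line to line and never depend on $R$.

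Call a lattice isometry *odd* if it exchanges the sublattices, and *even* otherwise. An odd isometry acts on spins by moving and reversing them, including those at plaquette centers. An even one only moves them. Both preserve the homogeneous model.

The first tool is a form of the flip-reflection comparison used in Refs. [10,13].

**Lemma 1.** *Let $s$ be distributed according to the homogeneous model inside a finite set $D$, with $s=-$ on a set $\Gamma$ disjoint from $D$. Let $g$ be an odd isometry such that all outer neighbors of $D\cap gD$ lie in $\Gamma\cup g\Gamma$. Let $\mathcal A$ be a family of paths in $D$ such that $\alpha\cap g\alpha'\neq\emptyset$ for all $\alpha,\alpha'\in\mathcal A$. Then the probability that some path of $\mathcal A$ is $+$ is at most $1/2$.*

*Proof.* Let $s'$ have the law of $gs$, so that $s'=+$ on $g\Gamma$. Then $s\le s'$ on the outer neighbors of $D\cap gD$, and we can couple the two so that $s\le s'$ on $D\cap gD$. A path $\alpha$ that is $+$ in $s$ cannot meet a path $g\alpha'$ that is $-$ in $s'$. The two corresponding events are therefore disjoint, and they have equal probabilities. ∎

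We call the following special case the *rectangle bound*. Suppose $D$ lies in a rectangle of height $h$ and width at most $h-8$. Suppose all outer neighbors of $D$ are $-$, except possibly those above or below the rectangle. Then a $+$ path in $D$ from bottom to top has probability at most $1/2$. To see this, take for $g$ the quarter turn about a plaquette center nearest to the center of the rectangle. The same bound holds with signs or directions exchanged.

The second tool replaces translation invariance in the trap. It uses the device of two opposite shifts, due to Pfister and to Fröhlich and Pfister [14].

**Lemma 2.** *For every event $E$ and every $v\in\mathbb Z^2$, the translated event $E+v$ satisfies*

$$
\mathbf P(E+v)\ge e^{-C|v|^2}\big(\mathbf P(E)-e^{-R^2}\big)_+^2 .\tag{5}
$$

*Proof.* Let $X$ be the set of occupied sites. Repulsion gives $\mathbf P(A\subset X)\le\prod_{x\in A}e^{\beta\mu_x}$, so $\mathbf Ee^{|X|}\le e^{CR^2}$. Hence $\mathbf P(|X|>C'R^2)\le e^{-R^2}$ for some $C'$.

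Translations preserve the interaction energy, and $|\mu_{x+v}+\mu_{x-v}-2\mu_x|\le C|v|^2/R^2$. For $|X|\le C'R^2$ this gives

$$
\mathbf P(X+v)\,\mathbf P(X-v)\ge e^{-C|v|^2}\,\mathbf P(X)^2 .
$$

Take square roots and sum over $E\cap\{|X|\le C'R^2\}$, averaging over the auxiliary signs, whose law is invariant. The Cauchy–Schwarz inequality and $\mathbf P(E-v)\le1$ give (5). ∎

## IV. RESULTS

### A. Homogeneous case

We need exponential decay of minority clusters at every point of $\mathcal O$, with locally uniform constants. The proof follows the strip renormalization that Duminil-Copin and Tassion [12] developed for the random-cluster model. We give it in full for the present model.

Consider the cylinder $(\mathbb Z/L\mathbb Z)\times[0,n]$, with $L\ge10n$ even and rows $0$ and $n$ frozen. A *belt* is a circuit that winds around the cylinder.

**Lemma 3.** *Freeze row $0$ to $-$ and row $n$ to $+$. If $n$ exceeds an absolute constant, a $-$ belt at heights at least $7n/8$ has probability at least $e^{-CL/n}$, where $C$ is absolute.*

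*Proof.* We first find a $-$ belt in the band between rows $\lceil n/4\rceil$ and $n-\lceil n/4\rceil$. Let $h$ be the height of the band and $w=\lfloor h/20\rfloor$. All paths in this part of the proof stay in the band.

It suffices to find an interval of length $2w$ on one boundary row that, with probability at least $1/72$, has no $+$ connection to the other boundary row. Indeed, $CL/n$ even translates of this interval cover the row, and FKG and duality then give the belt.

Let $I_j=[(2j-1)w,(2j+1)w]$ on the bottom row of the band. Let $\mathcal V_j$ be the event that a $-$ path joins $I_j$ to the top row. The reflection exchanging top and bottom, composed if necessary with a unit horizontal shift to make it odd, preserves the measure. If $P(\mathcal V_0)\le1/2$, the image of $I_0$ is thus the required interval.

Suppose instead that $P(\mathcal V_0)>1/2$, and let $\mathcal X$ be the event that a $+$ path joins $I_0$ to the top. Within the rectangle $|x_1-2jw|\le6w$, let $\mathcal T_j$ be the event that a $-$ path joins $I_j$ to the top. Let $\mathcal R_j$ be the event that such a path joins $I_j$ to a vertex with $x_1-2jw\ge6w-\frac12$. The event $\mathcal V_0$ is covered by $\mathcal T_0$, $\mathcal R_0$ and the mirror image of $\mathcal R_0$. One of two cases therefore occurs.

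*Case 1: $P(\mathcal T_0)\ge1/6$.* By FKG, with probability at least $1/36$ both $I_{-1}$ and $I_1$ have $-$ paths to the top within $|x_1|\le8w$. Condition on the leftmost such path from $I_{-1}$ and the rightmost from $I_1$. The rectangle bound applies to the vertices reachable from $I_0$ without meeting these paths. Thus $P(\mathcal X^c)\ge1/72$.

*Case 2: $P(\mathcal R_0)\ge1/6$.* By FKG, $P(\mathcal R_{-1}\cap\mathcal V_1)\ge1/12$. On this event, condition on the uppermost path $\gamma_1$ realizing $\mathcal R_{-1}$, stopped at its first vertex with $x_1\ge4w-\frac12$. If $\gamma_1$ touches the bottom row at some $x_1\ge w$, then $\mathcal X$ is impossible, so assume it does not.

Let $g$ be the reflection in the line $x_1=4w-\frac12$, which is odd. Then $\gamma_1\cup g\gamma_1$ is a symmetric arch, and the region under it is unexplored. On $\mathcal V_1$, a $-$ path under the arch joins $I_1$ to the arch. Condition on the rightmost one, $\gamma_2$.

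Let $D$ be the set reachable from $I_0$ without meeting the arch or $\gamma_2$, and put $\Gamma=\gamma_1\cup\gamma_2$. The set $D$ meets the bottom row only at $x_1\le3w$, and $gD$ only at $x_1\ge5w-1$. Hence all outer neighbors of $D\cap gD$ lie in $\Gamma\cup g\Gamma$. On $\mathcal X$, a $+$ path in $D$ leads from $I_0$ to a neighbor of $g\gamma_1\setminus\gamma_1$. Any such path meets the mirror image of any other, because their endpoints alternate around the region under the arch. Lemma 1 gives $P(\mathcal X^c)\ge1/24$.

We now have a $-$ belt at heights at least $\lceil n/4\rceil$, with probability at least $e^{-CL/n}$. Condition on the lowest one. Above it, the measure is dominated by the measure with row $\lceil n/4\rceil$ frozen to $-$. Repeat the argument in that shorter cylinder, taking the upper envelope of the old and new belts. Eight steps suffice, since $(3/4)^8<1/8$. ∎

**Proposition 4.** *The set $\mathcal O$ is open. For every compact $J\subset\mathcal O$ there are $c,C$ such that, for all $\mu\in J$ and all vertices $x$,*

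$$
P^+_\mu(x\text{ lies in a }-\text{ cluster of diameter}\ge d)\le Ce^{-cd}.\tag{6}
$$

*The same holds with the signs exchanged.*

*Proof. Step 1: qualitative facts.* The state $P_\mu^+$ is ergodic under even translations and invariant under quarter turns about sites. If one sign percolates, its infinite cluster is unique [17]. By FKG and rotation symmetry, a large fixed box is then joined by that sign to each side of $\Lambda_n$ with probability close to one. Uniqueness implies that this sign crosses $\Lambda_n$ in both directions with probability tending to one. In particular, the two signs cannot both percolate.

If $-$ percolated under $P^+_\mu$, it would do so under $P_\mu^-$. An odd translation would then show that $+$ also percolates under $P^+_\mu$. So the $-$ clusters are finite under $P^+_\mu$, for every $\mu$.

If $+$ does not percolate under $P_\mu^+$, every box is surrounded by a $-$ circuit, and $P^+_\mu=P^-_\mu$. Consequently, for $\mu\in\mathcal O$, the $P^+_\mu$-probability of a $-$ crossing of an $n\times n$ square tends to zero.

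*Step 2: a recursion.* Let $q_{L,n}$ be the probability of a $-$ belt when both frozen rows are $+$, and put

$$
\tau(n)=\liminf_{L\to\infty,\ L\text{ even}}\big(-L^{-1}\ln q_{L,n}\big).
$$

This is nonincreasing in $n$. We claim that, for large multiples $n$ of 4,

$$
\tau(n)\le\tau(2n)+C_0/n\tag{7}
$$

with $C_0$ absolute.

Work in the cylinder of height $4n$ with $+$ boundaries. A $-$ belt below row $2n$ has probability at least $q_{L,2n}$. Given the lowest one, Lemma 3 and monotonicity produce a $-$ belt at heights in $[7n/4,2n]$ with probability at least $e^{-CL/n}$. Now condition on all spins at these heights. Lemma 3 with signs exchanged produces a $+$ belt within distance $n/4$ on each side of this band, again with probability at least $e^{-CL/n}$.

The three belts lie in a fixed band of height $n$. Conditioning on the lowest and highest $+$ belts in that band bounds their probability by $q_{L,n}$. Thus $q_{L,n}\ge e^{-C_0L/n}q_{L,2n}$, which proves (7).

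*Step 3: starting the recursion.* Take a rectangle of length $5n+4$ and height $n$, frozen to $+$ on its long sides and to $-$ at its ends. Let $b_n(\mu)$ be the probability of a horizontal $-$ crossing of its central $n\times n$ square.

Given the spins in that square, each side piece contains a vertical $+$ crossing with probability at least $1/2$, by the rectangle bound. Two such crossings complete a $+$ circuit. Hence $b_n(\mu)$ is at most four times the crossing probability under $P^+_\mu$. By Step 1, $b_n(\mu)\to0$ for $\mu\in\mathcal O$.

A belt crosses $\lfloor L/(5n+4)\rfloor$ consecutive rectangles of this shape, so monotonicity gives $\tau(n)\ge\ln(1/b_n)/(6n)$. Fix $\mu_*\in\mathcal O$ and a large multiple $n_0$ of 4 with $\ln(1/b_{n_0}(\mu_*))>12C_0+6$. This finite-volume inequality persists for $\mu$ near $\mu_*$. Summing (7) over the scales $2^jn_0$ gives, for all these $\mu$,

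$$
\tau(n)\ge1/n_0\qquad\text{for all }n.\tag{8}
$$

*Step 4: from belts to clusters.* The probability that a given finite set is a $-$ cluster can only increase when $P_\mu^+$ is replaced by the $+$ measure in a box containing the set and its neighbors. Indeed, the neighbors become more likely to be all $+$, and the conditional law of the set itself is unchanged.

Suppose the sites of the cluster of $x$ have diameter $n\ge1$. By the last remark this has probability at most $Cn^4q$. Here $q$ is the largest probability, in a $+$ box of radius $n+4$, of a $-$ connection between two sites at distance $n$. After a rotation their horizontal separation is $n$.

Embed the box in a $+$ cylinder of circumference $2nN$. Reflect the connection in the column through one endpoint, and translate both copies by multiples of $2n$. Together these $2N$ connections contain a belt, and by FKG they have joint probability at least $q^{2N}$. Letting $N\to\infty$ in (8) gives $q\le e^{-n/n_0}$.

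Since $-$ clusters are finite, summing over $n$ proves (6) near $\mu_*$. An odd translation exchanges the signs. If $P^+_\mu=P^-_\mu$ at one of these $\mu$, both signs would decay exponentially, contradicting duality. So $\mathcal O$ is open, and compactness gives uniformity on $J$. ∎

We record three consequences. The first two are uniform for $\mu\in J$ and also hold with signs exchanged.

*Mixing.* If $D\supset\Lambda_{2n}(x)$, the $+$ measure $P^+_{D,\mu}$ satisfies

$$
\|P^+_{D,\mu}-P^+_\mu\|_{\Lambda_n(x)}\le Ce^{-cn},\tag{9}
$$

where the norm is total variation on $\Lambda_n(x)$. By (6), under $P^+_\mu$ each $y\in\Lambda_n(x)$ is surrounded by a $+$ circuit in $\Lambda_{2n}(x)$ with probability at least $1-Ce^{-cn}$. This gives $0\le P^+_{D,\mu}(s_y)-P^+_\mu(s_y)\le Ce^{-cn}$. A monotone coupling and a sum over $y$ give (9).

*Cuts.* In a box $\Lambda$ with any boundary condition, fix a set $Z\subset\Lambda$. Let $\mathrm{Cut}(Z,d)$ be the event that, after the spins of $Z$ are set to $+$, a $+$ circuit in $\Lambda$ surrounds a $-$ path of diameter at least $d$. There is $\kappa\in(0,1)$ such that

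$$
P(\mathrm{Cut}(Z,d))\le C|\Lambda|e^{-cd}\qquad\text{whenever }|Z|\le\kappa d.\tag{10}
$$

For $Z=\emptyset$, sum over a vertex of the path, condition on the outermost $+$ circuit around it, and use (6). Changing the spins of $Z$ costs at most a further factor $e^{C|Z|}$.

*Continuity.* The functions $\rho$ and $m$ are continuous on $\mathbb R$. On $\mathcal O$ this follows from (9). At any other point, the upper semicontinuous function $P^+_\mu(s_x)$ meets the lower semicontinuous function $P^-_\mu(s_x)$, which lies below it everywhere. Both are therefore continuous there.

### B. Trapped case

Let $K$ be a nonempty compact connected subset of $\Omega$, such as a closed annulus inside the CDW ring. Let $K_R$ be the set of sites within distance one of $o+RK$.

**Theorem 1 (coherence).** *For all large $R$ there is a random variable $S\in\{+1,-1,0\}$ with the following properties. The constants depend only on $T,V,u,K$.*

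*(a) $\mathbf P(S=0)\le\exp(-cR^{1/50})$ and $\mathbf P(S=\pm1)\ge c$.*

*(b) With probability at least $1-1/R$, we have $S\ne0$, and every cluster of sign $-S$ that meets $K_R$ has diameter at most $C\log R$.*

*(c) Let $x_1,\dots,x_j\in K_R$ have mutual distances at least $C\log R$. Let $f_i$, with $|f_i|\le1$, depend on the occupations within distance $\log R$ of $x_i$. Then*

$$
\Big|\mathbf E\Big(\prod_if_i\,\Big|\,S=\pm1\Big)-\prod_iP^\pm_{\mu_{x_i}}(f_i)\Big|\le Cj\,\frac{\log^3R}{R}.\tag{11}
$$

The proof uses three scales,

$$
t=\lfloor R^{1/50}\rfloor,\qquad k=t^2,\qquad \ell=t^{15}.
$$

Call a vertex *long* if its cluster has diameter at least $t$. By duality, every box of radius $t$ contains a long vertex. Call a set *positive* if it has no long $-$ vertex, *negative* if it has no long $+$ vertex, and *pure* if it is one or the other. Being positive is an increasing local event. The main step is the following.

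**Proposition 5.** *Let $J\subset\mathcal O$ be compact. For large $R$ and every site $x_0$ with $\mu_{x_0}\in J$,*

$$
\mathbf P\big(\Lambda_\ell(x_0)\text{ is not pure}\big)\le e^{-ct}.
$$

*Proof.* Boxes are centered at $x_0$ unless stated otherwise, and $P^\pm=P^\pm_{\mu_{x_0}}$. In any subset of $\Lambda_{10\ell}$, with any boundary condition, the trapped measure has density $1+O(\ell^3/R)=1+o(1)$ relative to the homogeneous one. So (10) applies to $\mathbf P$ in this box.

*Step 1: pure boxes near long vertices.* We show that, for a constant $\eta>0$, the following two statements hold outside an event of probability $e^{-ct}$.

- (G1) The cluster of every long vertex in $\Lambda_{9\ell}$ reaches $\partial\Lambda_{9\ell}$.
- (G2) Let $z\in\Lambda_{4\ell}$ be a site and $k\le n\le\ell$. If $\Lambda_n(z)$ contains a long $-$ vertex, then $\Lambda_{4n}(z)$ contains a negative box of radius $\lfloor\eta n\rfloor$. The same holds with signs exchanged.

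Statement (G1) follows from (10) with $Z=\emptyset$. Set $q=\lceil100/\kappa\rceil$ and $\eta=\kappa/(10q)$. Suppose that (G1) holds and that (G2) fails for $z,n$, say for the sign $-$. Put $r=\lfloor\eta n\rfloor$.

By (G1), $\Lambda_{2n}(z)$ contains a $-$ path $\pi$ of diameter at least $n$. Place sites $z_i$ in cyclic order around $\partial\Lambda_{3n}(z)$, with spacing at most $r$. Each $\Lambda_r(z_i)$ contains a long $+$ vertex $y_i$. Consider the $+$ clusters of the $y_i$ in the configuration restricted to $\Lambda_{5n}(z)$. All of them reach $\partial\Lambda_{5n}(z)$.

Suppose first that there are at least $q$ such clusters. In each of $q$ of them, choose a crossing of the annulus between $\partial\Lambda_{4n}(z)$ and $\partial\Lambda_{5n}(z)$. These crossings divide the annulus into $q$ quadrilaterals. Each contains a $-$ crossing from its inner to its outer arc, because its two sides belong to different clusters. For one quadrilateral, the union $Z$ of the two arcs has at most $72n/q+2\le\kappa(n-2)$ sites. Thus $\mathrm{Cut}(Z,n-2)$ occurs.

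Suppose next that there are fewer than $q$ clusters. Join $y_i$ to $y_{i+1}$ by a path $\gamma_i$ in $\Lambda_{2r+1}(z_i)$ that has at most $10r$ vertices and is determined by its endpoints. Together the $\gamma_i$ wind once around $\pi$ and avoid it.

View the $\gamma_i$ as the edges of a closed walk on the set of clusters, and split this walk into cycles of at most $q$ edges. Within each cluster, join its points $y_i$ to a common root by fixed $+$ paths. Each cycle then becomes a closed curve that avoids $\pi$. The winding numbers of these curves around $\pi$ sum to one, so one of them is nonzero. Let $Z$ be the union of the $\gamma_i$ in that cycle. Then $|Z|\le10qr\le\kappa n$, and $\mathrm{Cut}(Z,n)$ occurs.

In both cases the number of possible triples $(z,n,Z)$ is polynomial in $\ell$. The bound (10) proves the claim.

*Step 2: describing a wall.* Assume (G1) and (G2), and assume that $\Lambda_\ell$ is not pure.

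Let $b=\lceil20/\eta\rceil$. Divide the square $\Lambda_{4\ell}$ into $b^2$ equal tiles, and repeat this subdivision a fixed number of times. Apply (G2) at the center of a tile, with $n$ one tenth of its side. This shows that every tile has a pure subtile at the next level. After a bounded number of levels, the pure tiles therefore cover all but a fraction $\delta=\kappa/200$ of the square. Let $A^+$ and $A^-$ be the unions of the positive and of the negative tiles at that level.

By (G1), each circuit $\partial\Lambda_a$ with $\ell\le a\le2\ell$ contains long vertices of both signs. Moving a box of radius $t$ along the circuit, we find a site $z$ on it such that $\Lambda_k(z)$ contains long vertices of both signs. From now on put $r=\lfloor\eta k\rfloor-1$. By (G2), $\Lambda_{4k}(z)$ contains a negative box $\Lambda_r(y)$ and a positive box $\Lambda_r(y-v)$, with $|v|\le8k$. The spare unit of radius lets us choose $v$ odd.

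Use radii $a$ spaced by $4k^3$. This yields at least $t^9/4$ pairs of boxes, while $v$ takes at most $Ct^4$ values. Hence $k^2=t^4$ of the pairs have the same $v$. Their centers $y_1,\dots,y_{k^2}$ lie in $\Lambda_{2\ell+4k}$, at mutual distances at least $3k^3$. The configuration thus belongs to an event of the form

$$
E=\{A^+\text{ and all }\Lambda_r(y_i-v)\text{ are positive};\ \ A^-\text{ and all }\Lambda_r(y_i)\text{ are negative}\}.
$$

There are at most $e^{Ck^2\log k}$ choices of $(A^\pm,v,y_1,\dots,y_{k^2})$. It suffices to prove $\mathbf P(E)\le e^{-ck^3}$ for each fixed choice.

*Step 3: combining the wall with its translate.* Write $M_i=\Lambda_{r/4}(y_i)$ and define four events.

- $G$: the set $A^+$ is positive.
- $G'$: the set $A^-+v$ is positive.
- $H$: for every $i$, a $-$ circuit in $\Lambda_r(y_i)$ surrounds $\Lambda_{r/2}(y_i)$.
- $F$: every $M_i$ contains a $-$ path of diameter at least $r/4$.

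Translation by the odd vector $v$ reverses signs. Hence $E\subset G\cap H$ and $E+v\subset G'\cap H$. We claim that

$$
\mathbf P(G\cap G'\cap F)\ge\tfrac16\,\mathbf P(G\cap H)\,\mathbf P(G'\cap H).\tag{12}
$$

We may assume that the right side is nonzero. On $H$, condition on the outermost of the required circuits and on all spins outside them. This determines $G$ and $G'$. Indeed, the tiles are much larger than the circuits, so a tile that meets the interior of a circuit meets the circuit itself and is not positive. Whether an exterior $-$ vertex is long is also determined, since any cluster that reaches a circuit is long.

Let $\zeta$ be the configuration on $\bigcup_iM_i$. By (9), its law given $G\cap H$ and its law given $G'\cap H$ are both within $o(1)$ in total variation of the same measure, $\bigotimes_iP^-|_{M_i}$. By (6) and duality, this measure gives $F$ probability $1-o(1)$.

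Let $p'=\mathbf P(G'\cap H)$ and $B=\{\zeta:\mathbf P(G'|\zeta)\ge p'/2\}$. Since $\mathbf P(G'\cap B^c)\le p'/2$, we have $\mathbf P(B\,|\,G'\cap H)\ge1/2$. The previous paragraph then gives $\mathbf P(B\cap F\,|\,G\cap H)\ge1/3$. The events $G$ and $G'$ are increasing, so the FKG inequality conditional on $\zeta$ yields

$$
\mathbf P(G\cap G'\cap F)\ge\mathbf E\big[1_{B\cap F}\,\mathbf P(G|\zeta)\,\mathbf P(G'|\zeta)\big]\ge\frac{p'}2\,\mathbf P(G\cap B\cap F).
$$

This proves (12).

*Step 4: the combined event is rare.* The set $A=A^+\cup(A^-+v)$ misses at most $64\delta\ell^2+Ck\ell\le65\delta\ell^2$ sites of $\Lambda_{4\ell}$. So for some fixed $a\in(3\ell,4\ell]$, the set $Z=\partial\Lambda_a\setminus A$ has at most $\kappa\ell/3$ sites.

On $G\cap G'$, a long $-$ cluster can meet $\partial\Lambda_a$ only in $Z$. If a $-$ path crosses from $\partial\Lambda_{5\ell/2}$ to $\partial\Lambda_{3\ell}$, then $\mathrm{Cut}(Z,\ell/3)$ occurs. Otherwise a $+$ circuit in $\Lambda_{3\ell}$ surrounds all the $M_i$. Since $F$ is decreasing,

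$$
\mathbf P(G\cap G'\cap F)\le e^{-c\ell}+2P^+(F).
$$

By (6), outside an event of $P^+$-probability $e^{-ck^3}$, each $M_i$ is surrounded by a $+$ circuit in $\Lambda_{k^3}(y_i)$. These boxes are disjoint. Conditioning on the outermost circuits and using (6) inside each gives

$$
P^+(F)\le e^{-ck^3}+(Cr^2e^{-cr})^{k^2}\le e^{-c'k^3}.
$$

With (12), we obtain $\mathbf P(E)\,\mathbf P(E+v)\le e^{-ck^3}$. Lemma 2 now gives

$$
\big(\mathbf P(E)-e^{-R^2}\big)_+^3\le e^{Ck^2-ck^3},
$$

which is the required bound on $\mathbf P(E)$. ∎

*Proof of Theorem 1.* Choose a compact $J\subset\mathcal O$ that contains a neighborhood of $u(K)$. Put $S=+1$ if all the boxes $\Lambda_\ell(x)$, $x\in K_R$, are positive, $S=-1$ if all are negative, and $S=0$ otherwise.

Pure boxes with adjacent centers have the same sign, because their intersection contains a long vertex. Since $K_R$ is connected, Proposition 5 and a union bound give the estimate for $\mathbf P(S=0)$. For the same reason, the event $\{S=1\}$ is disjoint from its translate by one site. Lemma 2 therefore keeps its probability away from one. The same applies to $\{S=-1\}$, which proves (a).

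On $\{S=1\}$, each $\Lambda_{\ell/2}(x)$ with $x\in K_R$ is surrounded by a $+$ circuit in $\Lambda_\ell(x)$, and similarly on $\{S=-1\}$. Take $d=\lceil C_1\log R\rceil$ with $C_1$ large, and apply (10) with $Z=\emptyset$. Outside an event of probability $R^{-2}$, we have $S\neq0$, and none of the boxes $\Lambda_{\ell/2}(x)$ contains a path of sign $-S$ and diameter at least $d$. This proves (b).

Let $H^+$ be the event that, for every $i$, a $+$ circuit in $\Lambda_{4d}(x_i)$ surrounds $\Lambda_{2d}(x_i)$. By the previous paragraph, $H^+$ and $\{S=1\}$ differ by an event of probability at most $R^{-2}$. Given the outermost circuits, their interiors are independent. Replacing the trap by the constant $\mu_{x_i}$ in the $i$th interior changes its law by $O(d^3/R)$. Equation (9) and part (a) now give (11) for $S=1$. The case $S=-1$ is identical. ∎

The next result bounds the modulation that the surroundings can induce at a site. It holds up to and across the critical boundary of $\Omega$.

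**Theorem 2 (vanishing of the proximity effect).** *For every $A,\varepsilon>0$ there is $n$ such that, for all large $R$, all sites $|x|\le AR$ and all configurations outside $\Lambda_n(x)$,*

$$
\big|\mathbf E\big(n_x\,\big|\,\text{spins outside }\Lambda_n(x)\big)-\rho(\mu_x)\big|\le m(\mu_x)+\varepsilon.\tag{13}
$$

*In particular, $\mathbf E n_x-\rho(\mu_x)\to0$ uniformly over such sites with $\mu_x\notin\mathcal O$.*

*Proof.* The homogeneous expectations of $s_x$ in $\Lambda_n(x)$ with $\pm$ boundary conditions converge monotonically to $P^\pm_\mu(s_x)$. These limits are continuous in $\mu$, so by Dini's theorem the convergence is uniform on compact sets. Every other boundary condition gives a value between the two. At fixed $n$, the trap changes these expectations by $O(n^3/R)$. Now use (4). ∎

We finally specialize to the harmonic trap (2) and consider the global order parameter

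$$
Y=R^{-2}\sum_x\epsilon_xn_x .
$$

Let $\mathcal O_j$ be the connected components of $\mathcal O\cap(-\infty,\mu_0]$. Each corresponds to a disc or an annulus $\Omega_j$, with weight

$$
W_j=\int_{\Omega_j}m(u(z))\,d^2z=\frac{\pi}{V_0}\int_{\mathcal O_j}m(\mu)\,d\mu .
$$

Let $p(T,\mu)=\int_{-\infty}^\mu\rho(\mu')\,d\mu'$ be the homogeneous pressure.

**Theorem 3 (phase diagram).** *In the harmonic trap, as $R\to\infty$,*

$$
\sum_jW_j^2\le\liminf\mathbf EY^2\le\limsup\mathbf EY^2\le\Big(\sum_jW_j\Big)^2.\tag{14}
$$

*If there is exactly one component, $Y$ converges in law to $\pm W_1$ with equal probabilities. The normalization $\mathbf EN\sim\pi R^2$ is equivalent to*

$$
V_0=p(T,\mu_0).\tag{15}
$$

*With this normalization, and for every*

$$
V_0\ge V_*=\frac V2+T_{\rm O}\Big(\frac{\ln2}2+\frac{2\mathcal K}{\pi}\Big)\approx1.027\,V,\tag{16}
$$

*where $\mathcal K$ is Catalan's constant, $\liminf\mathbf EY^2>0$ holds if and only if $T<T_{\rm O}$.*

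*Proof.* For a region $U$, let $Y_U$ be the part of $Y$ coming from sites in $o+RU$. We use only finite unions of centered discs and annuli, and their complements. Sites beyond distance $AR$ contribute negligibly to $Y$ and to $N/R^2$ in mean square when $A$ is large, by the occupation bound in the proof of Lemma 2. On the remaining sites, $R^{-2}\sum\epsilon_x\rho(\mu_x)\to0$ by continuity of $\rho$.

For distant sites $x,y$, condition on the spins outside two separated boxes and apply (13) in each. Summing over pairs gives

$$
\limsup\mathbf EY_U^2\le\Big(\int_Um(u(z))\,d^2z\Big)^2.\tag{17}
$$

This contains the upper bound in (14).

Let $K\subset\Omega_j$ be a closed centered disc or annulus. By (11) for one and two sites,

$$
Y_K-S\int_Km(u(z))\,d^2z\longrightarrow0\quad\text{in mean square}.\tag{18}
$$

The odd reflection $x_1\mapsto1-x_1$ preserves the trap and reverses $S$, so $\mathbf P(S=\pm1)\to\frac12$. By FKG, all covariances between the variables $\epsilon_xn_x$ are nonnegative. Hence $\operatorname{Var}Y\ge\sum_j\operatorname{Var}Y_{K_j}$ for any finite family of such sets $K_j\subset\Omega_j$. Exhausting the components gives the lower bound in (14). For a single component, (17) and (18) give the limit law.

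Use (11) on these compact sets and (13) on their complement, where the integral of $m$ can be made arbitrarily small. This gives

$$
\frac{\mathbf EN}{R^2}\to\int\rho(u(z))\,d^2z=\frac{\pi\,p(T,\mu_0)}{V_0},
$$

and proves (15).

For $T\ge T_{\rm O}$ the set $\mathcal O$ is empty, so $\mathbf EY^2\to0$. Onsager's free energy at criticality [16] gives $p(T_{\rm O},2V)=V_*$. The pressure increases with $T$, because the entropy is nonnegative, and it increases strictly with $\mu$. Thus $T<T_{\rm O}$ and $V_0\ge V_*$ force $\mu_0\ge2V$ in (15). Since the open set $\mathcal O$ contains $2V$, some $W_j$ is positive. ∎

Write $\mu_-(T)=\inf\mathcal O$. Equations (14) and (15) give the following phase diagram for a large cloud.

- For $T\ge T_{\rm O}$ there is no CDW order at any confinement.
- For $T<T_{\rm O}$ there is global order exactly when $V_0>p(T,\mu_-(T))$. This includes all $V_0\ge V_*$.
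- In the ordered regime, a coherent CDW disc occupies the center if $\mu_0\in\mathcal O$. Otherwise the center is unmodulated and the order lies in one or more annuli, each of them coherent.

On the half-filling circle $u=2V$ the correlations are explicit. For $T<T_{\rm O}$, take sites $x,y$ within a bounded distance of this circle and at least $C\log R$ apart, for instance on opposite sides of the trap. Then (11) gives

$$
\epsilon_x\epsilon_y\,\mathbf E\big[(n_x-\tfrac12)(n_y-\tfrac12)\big]\longrightarrow\tfrac14\big[1-\sinh^{-4}(V/2T)\big]^{1/4}.
$$

Two comparisons with Ref. [3] follow. First, the highest critical temperature reported there is $0.54\,V$ at $N=2500$. For large $N$ the critical line is exactly flat, at $T_{\rm O}\approx0.5673\,V$, throughout $V_0\ge V_*$. Second, Ref. [3] associates modulations at a mean filling above $1/2$ with the proximity effect. Such modulations do persist inside $\Omega$, because $\mathcal O$ is open and $\rho$ is strictly increasing at $T>0$, but there they are already present in the homogeneous gas. The modulation induced outside $\Omega$ vanishes by Theorem 2.

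## V. CONCLUSION

We have proved that the LDA describes the charge order of a large trapped trion gas at every positive temperature, once it is supplemented by one random sign for each connected ordered region. The result holds for smooth traps of any shape and requires no knowledge of the critical behavior at the edge of the CDW. For the harmonic trap it gives the exact criterion for global order and the exact melting temperature at strong confinement.

The statements are asymptotic, and their constants give no error bound at $N=2500$. They use the grand canonical ensemble, with the mean particle number fixed. We have not shown that $\mathcal O$ is a single interval, which would turn (14) into an equality in all cases, nor have we found the rate at which the proximity effect vanishes at a critical boundary. Finally, the Hamiltonian omits trion hopping, as the simulations of Ref. [3] do. An extension to mobile trions would need a substitute for the FKG inequality.
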